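\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ow}{\mathring w}
\newcommand{\bu}{\mathbf u}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Very thin transversely curved shallow shells]{Limit models for very thin transversely curved shallow shells: relaxation returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paroni and Picchi Scardaoni computed the $\Gamma$-limit of the von K\'arm\'an energy of a transversely curved shallow shell of width $\e$ and thickness $\e^\beta$ for $0<\beta\le2$. We compute it for every $\beta>2$ except $\beta=7$, and find five further models. There is no relaxation for $\beta\le4$. For $\beta>4$ compression costs nothing, and for $\beta>7$ the shell also loses its resistance to shear. For $\beta=2$ we show that the known limit is valid precisely when the cross-section contains no straight segment.
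\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which reduced model describes a narrow curved shell, such as a tape measure, depends on how its thickness compares with its width.

We consider a straight shallow shell with width and depth of order $\e$ and thickness $\e^\beta$. One end is clamped and the other is moved rigidly. After their work on elastic hinges \cite{PPS24}, Paroni and Picchi Scardaoni \cite{PPS} found the $\Gamma$-limit of the von K\'arm\'an energy of this shell for $0<\beta\le2$. It is a relaxed string for $\beta<2$ and a nonlinear beam without relaxation for $\beta=2$. Their cross-section is even, and its curvature has finitely many zeros. Related rod and ribbon theories are derived in \cite{Dav,FHMP,FMP,MM}. We know of no $\Gamma$-convergence result for this energy when $\beta>2$.

Here we treat the thinner shells. The limits are the following.
\begin{center}
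\begin{tabular}{ll}
$2<\beta<3$ & linear Vlasov beam with rigid cross-section;\\
$\beta=3$ & Vlasov's semi-membrane model, in which the cross-section bends;\\
$3<\beta\le4$ & elastic longitudinal fibres, coupled by a shear constraint;\\
$4<\beta<7$ & fibres that resist only tension, with the same constraint;\\
$\beta>7$ & independent fibres that resist only tension.
\end{tabular}
\end{center}
Thus relaxation, which disappears at $\beta=2$, returns exactly when $\beta>4$. For $2<\beta\le4$ we only ask that the curvature be nonzero almost everywhere. For $\beta=2$ we replace the hypotheses of \cite{PPS} by the optimal one. The result is incomplete in two respects: at $\beta=7$ we only have upper and lower bounds, and for $\beta>4$ we assume that the curvature is smooth and never zero.

The lower bounds start from the compatibility identity of \cite{PPS}. As in \cite{PPS,HLP} it is tested with the deflection, but we treat low and high longitudinal frequencies separately. The endpoint $\beta=4$ uses a blow-up and Pakzad's developability theorem \cite{Pak}. The threshold $7$ is that of Donnell's torsional buckling \cite{Don}.

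The relaxation for $\beta>4$ requires a cheap way to shorten a cylinder. Folding patterns of Yoshimura type were used for this purpose in \cite{HLP}; see also \cite{Tob}. Smoothing the folds as minimal ridges \cite{Lob,Ven,CM} costs $\tau^{5/3}$ at relative thickness $\tau$, and would only reach $\beta>11/2$. We instead round each fold isometrically and fold again near the vertices, which costs $\tau^\gamma$ for any $\gamma<2$. The use of origami refining towards the boundary is inspired by \cite{CM}, and Lemma \ref{fill} adapts ideas of Brehm \cite{Bre} and of Demaine and Ku \cite{DK}. The optimal energy of confined flat sheets is the subject of the recent preprints \cite{CD26,CM26}. We have not consulted their contents, use nothing from them, and claim no priority over them for exceeding the exponent $5/3$.

Sections \ref{s:prel} and \ref{s:prob} fix the notation and the problem, and Section \ref{s:comp} proves compactness. The $\Gamma$-limits are in Section \ref{s:low} for $2\le\beta\le4$ and in Section \ref{s:high} for $\beta>4$. The folding pattern is built in the Appendix.

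\section{Preliminaries and notation}\label{s:prel}

We write $\|\cdot\|$ for the $L^2$ norm and $Eu$ for the symmetric gradient. Indices after a comma denote partial derivatives. Constants $C$ do not depend on $\e$. We fix an even mollifier $\varrho\ge0$ supported in $[-1,1]$, and $f_b$ is the convolution of $f$, in the first variable only, with $b^{-1}\varrho(\cdot/b)$. If $\zeta,\varphi\in H^2$ and $\varphi$ has compact support, then
\begin{equation}\label{det}
\int\varphi\det\nabla^2\zeta=-\frac12\int\nabla\zeta\otimes\nabla\zeta\cdot\cof\nabla^2\varphi
=-\int\Big(\zeta_{,22}\,\zeta_{,1}\varphi_{,1}+\frac12\zeta_{,1}^2\varphi_{,22}\Big).
\end{equation}

We use the following theorem \cite{Pak}. \emph{If $v$ is of class $H^2$ in a disc and $\det\nabla^2v=0$, then $\nabla v$ is continuous, and every point has either a neighbourhood or a chord of the disc through it on which $\nabla v$ is constant.}

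\begin{lemma}\label{liouville}
Let $\kappa_0\ne0$ and $Z\in H^2_{\rm loc}(\R^2)$, with $\nabla^2Z\in L^2(\R\times(-1,1))$ and $\kappa_0Z_{,11}+\det\nabla^2Z=0$. Then $Z_{,11}=0$.
\end{lemma}
\begin{proof}
The function $v=Z+\kappa_0y_2^2/2$ is not affine and $\det\nabla^2v=0$. Apply the theorem on growing discs. Each point near which $\nabla v$ is not constant lies on a whole line on which $\nabla v$ is constant. The other points account for countably many values of $\nabla v$, so two of these lines carry different values. They are parallel, with direction $d$ say, and every other such line has direction $d$, since it cannot meet both. Hence $\nabla^2v\,d=0$, that is, $\nabla^2Z\,d=-\kappa_0d_2\se_2$. Square integrability forces $d_2=0$.
\end{proof}

\section{The problem}\label{s:prob}

Let $I=(0,\ell)$, $W=(-\frac12,\frac12)$ and $\Omega=I\times W$. The cross-section is the graph of $\ow\in C^2(\overline W)$, and $\kappa=\ow''$. We assume that
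\begin{itemize}
\item for $\beta=2$, $\ow$ is affine on no subinterval;
\item for $2<\beta\le4$, $\kappa\neq0$ almost everywhere;
\item for $\beta>4$, $\ow\in C^\infty(\overline W)$ and $\kappa\ne0$ on $\overline W$.
\end{itemize}
Let $\nabla_\e=(\partial_1,\e^{-1}\partial_2)$, and let $E_\e u$ have entries $(Eu)_{11}$, $\e^{-1}(Eu)_{12}$, $\e^{-2}(Eu)_{22}$. The rescaled energy of \cite{PPS} is $F_\e^\beta=\frac12\int_\Omega(|K|^2+|S|^2)\,dx$, where
\[
K=\nabla^2_\e w-\e^{-1}\kappa\,\se_2\otimes\se_2,\qquad
S=\e^{-\beta}\big(E_\e u+\tfrac12\nabla_\e w\otimes\nabla_\e w-\tfrac12\ow'^2\se_2\otimes\se_2\big).
\]
We change unknowns by setting
\[
u=\e^\beta(U,\,V-\ow'z),\qquad w=\e\ow+\e^{\beta-1}z,\qquad \eta=\e^{\beta/2-1},\qquad \zeta=\eta z .
\]
Then $(K_{11},K_{12},K_{22})=\eta\,(\e\zeta_{,11},\ \zeta_{,12},\ \e^{-1}\zeta_{,22})$ and
\begin{equation}\label{S}
S_{11}=U_{,1}+\tfrac12\zeta_{,1}^2,\qquad
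2\e S_{12}=U_{,2}+V_{,1}+\zeta_{,1}\zeta_{,2},\qquad
\e^2S_{22}=V_{,2}-\kappa z+\tfrac12\zeta_{,2}^2 .
\end{equation}

Given constants $\Lambda_i,\Phi_i$, $i=1,2,3$, define
\[
\omega(x_2)=\int_0^{x_2}(t\ow'-\ow)\,dt,\qquad g=\Lambda_1-\Phi_3x_2-\Phi_2\ow,\qquad G=\Lambda_2x_2+\Lambda_3\ow+\Phi_1\omega .
\]
Since $\omega''=x_2\kappa$, the functions $1,x_2,\ow,\omega$ are linearly independent. The rigid displacement
\begin{gather*}
z^*=\Lambda_3+\Phi_1x_2+\Phi_2(x_1-\ell),\qquad
U^*=g-\eta^2\Phi_2\big(\Phi_1x_2+\tfrac12\Phi_2(x_1-\ell)\big),\\
V^*=G'-(x_1-\ell)g'-\tfrac12\eta^2\Phi_1^2x_2
\end{gather*}
has $K=S=0$. A triple $(U,V,z)\in H^1\times H^1\times H^2$ is \emph{admissible} if $U,V,z,z_{,1}$ vanish at $x_1=0$ and equal $U^*,V^*,z^*,z^*_{,1}$ at $x_1=\ell$. We extend it to $\R\times W$ by zero on the left and by the rigid displacement on the right.

These are the boundary conditions of \cite{PPS} with $(\Lambda_3,\Phi_2,\Phi_1)$ replaced by $(\eta\Lambda_3,\eta\Phi_2,\eta^2\Phi_1)$. The factors are those for which bending and twisting the end produce a strain $S$ of order one. If $\beta=2$, or if these three constants vanish, the problem is exactly that of \cite{PPS}.

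The limits are functionals of $U$ alone. We say that $F^\beta_\e$ \emph{$\Gamma$-converges} to $F^\beta:L^2(\Omega)\to[0,\infty]$ if:
\begin{enumerate}[(a)]
\item (Liminf inequality) $\liminf F^\beta_\e(U_\e,V_\e,z_\e)\ge F^\beta(U)$ for all admissible triples with $U_\e\weak U$ in $L^2(\Omega)$;
\item (Recovery sequence) for every $U$ there are admissible triples with $U_\e\to U$ in $L^2(\Omega)$ and $\limsup F^\beta_\e(U_\e,V_\e,z_\e)\le F^\beta(U)$.
\end{enumerate}
For $U\in L^2(\Omega)$, let $\widetilde U$ be its extension by $0$ for $x_1<0$ and by $g$ for $x_1>\ell$. Put
\[
P_U(x)=\int_0^{x_1}\widetilde U(s,x_2)\,ds,\qquad D_U=P_U(\ell,\cdot)+G .
\]
We fix a smooth function $\chi(x_1)$ equal to $0$ for $x_1\le\ell/3$ and to $1$ for $x_1\ge2\ell/3$.

\section{Compactness}\label{s:comp}

In this section $\beta\ge2$ and $(U_\e,V_\e,z_\e)$ is an admissible sequence with bounded energy. We drop the index $\e$ from $S$, $K$ and $\zeta$. Norms are taken on $\Omega'=I'\times W$, where $I'=(-3,\ell+3)$. We set
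\[
p=\zeta_{,1},\qquad m(x_2)=\int_{I'}p^2\,dx_1 .
\]
The energy bound gives
\begin{equation}\label{bounds}
\|S\|\le C,\qquad\|\zeta_{,11}\|\le \frac C{\e\eta},\qquad\|\zeta_{,12}\|\le \frac C\eta,\qquad\|\zeta_{,22}\|\le \frac{C\e}\eta .
\end{equation}

\begin{lemma}\label{basic}
The functions $m$ and $\int_{I'}|U_{\e,1}|\,dx_1$ are bounded in $L^2(W)$. Up to a subsequence, $U_\e\weak U$ and $S_{11}\weak\sigma$ in $L^2(\Omega)$. If $\beta>2$, then $\partial_1\widetilde U\le\sigma\mathbf 1_\Omega$ as distributions on $\R\times W$. Moreover, for $\varphi\in H^2$ with compact support in $\R\times W$,
\begin{equation}\label{compat}
\int\kappa p\,\varphi_{,1}=\eta\int\big(S_{11}\varphi_{,22}-2\e S_{12}\varphi_{,12}+\e^2S_{22}\varphi_{,11}+\varphi\det\nabla^2\zeta\big).
\end{equation}
\end{lemma}
\begin{proof}
Integrating the first of \eqref{S} gives $m=2\int_{I'}S_{11}\,dx_1-2U^*(\ell+3,\cdot)$. The bounds follow. So does the inequality, because $U_{\e,1}\le S_{11}$, and $U^*\to g$ when $\beta>2$. For \eqref{compat}, insert \eqref{S} in the right side. The terms in $U_\e$ and $V_\e$ cancel, and so do the quadratic ones, by \eqref{det}.
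\end{proof}

Below, $\psi$ denotes a function in $C_c^\infty(W\cap\{\kappa\ne0\})$. Note that $\psi^2\sgn\kappa$ is smooth. The function $\bar\zeta=\zeta-\eta\chi z^*$ vanishes outside $\Omega$, and $\bar p=\bar\zeta_{,1}$ equals $p+O(\eta)$.

\begin{lemma}[Low frequencies]\label{low}
For $0<b\le1$ we have $\|\psi\bar p_b\|^2\le C_\psi(\eta+\e b^{-1/2})$.
\end{lemma}
\begin{proof}
Take $\varphi=\psi^2\sgn\kappa\,(\bar\zeta_b)_b$ in \eqref{compat}. The left side is $\int|\kappa|\psi^2\bar p_b^2+O(\eta)$. By \eqref{det} and \eqref{S}, the right side is
\[
\eta\int\big(U_{\e,1}\varphi_{,22}-2\e S_{12}\varphi_{,12}+\e^2S_{22}\varphi_{,11}-\zeta_{,22}\,p\,\varphi_{,1}\big).
\]
The two middle terms are $O(\e)$ by \eqref{bounds}. Since $\sup_{x_1}\varphi_{,1}^2\le C(m+1)/b$, the last term is at most $C\e b^{-1/2}\|m+1\|_{L^2(W)}$.

For the first term, let $\|f\|_*$ be the $L^2(W)$ norm of $\sup_{x_1}|f|$, and put $f=(\bar\zeta_b)_b$. Then $\|f\|_*\le C$ and $\|f_{,22}\|_*\le Cb^{-1/2}\e/\eta$. Also $\|f_{,2}\|_*\le C(\|f\|_*+\|f_{,22}\|_*)$, because $|f_{,2}|\le C\int_W(|f|+|f_{,22}|)\,dx_2$. By Lemma \ref{basic}, the first term is at most $C\eta\|\varphi_{,22}\|_*\le C(\eta+\e b^{-1/2})$.
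\end{proof}

\subsection{Finer compactness for $2\le\beta\le4$}

\begin{lemma}[High frequencies]\label{high}
If $\beta=2$, let $b=b_\e$ be any sequence tending to $0$. If $2<\beta\le4$, let $b=N\e^2$ with $N$ fixed. Then $p-p_b\to0$ in $L^2(I'\times\{\kappa\ne0\})$.
\end{lemma}
\begin{proof}
\emph{Step 1: good fibres.} The function $e=m+\int_I(|K|^2+|S|^2)\,dx_1$ is bounded in $L^1(W)$. For $M\ge1$, let $\mathcal G$ be the set of $t\in W$ such that $\int_{W\cap(t-r,t+r)}e\le Mr$ for all $r>0$. The maximal inequality gives $|W\setminus\mathcal G|\le C/M$. Now $\int(p-p_b)^2dx_1\le Cm$, and $m$ is bounded in $L^2$. It is therefore enough to show that $\psi(p-p_b)\to0$ in $L^2(I'\times\mathcal G)$ for fixed $M$ and $\psi$.

Let $\theta(x_2)\in[0,1]$ equal $1$ on $\mathcal G$ and vanish at distance $\eta$ or more from $\mathcal G$, with $|\theta'|\le C/\eta$ and $|\theta''|\le C/\eta^2$. Since $|(\sqrt m)'|\le\sqrt e/\eta$, we have $m\le CM$ where $\theta\ne0$.

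\emph{Step 2: the test function.} Take $\varphi=\theta\psi^2\sgn\kappa\,(\zeta-\zeta_b)$. It has compact support, because $\zeta$ is affine in $x_1$ outside $I$. As $\varrho$ is even, Jensen's inequality gives on each fibre
\[
\int p(p-p_b)\,dx_1=\frac12\iint\varrho(s)\,|p(x_1+bs)-p(x_1)|^2\,ds\,dx_1\ge\frac12\int(p-p_b)^2dx_1 .
\]
We have $\|\zeta-\zeta_b\|\le Cb$ and $\|(\zeta-\zeta_b)_{,2}\|\le Cb/\eta$. By \eqref{bounds}, $\|\det\nabla^2\zeta\|_{L^1}\le C/\eta^2$. Hence \eqref{compat} yields
\[
\int\theta\psi^2|\kappa|\,(p-p_b)^2\le C\Big(\e+\frac b\eta+\frac{\|\varphi\|_{L^\infty}}\eta\Big).
\]
Since $b/\eta\to0$, it remains to prove that $\|\varphi\|_{L^\infty}=o(\eta)$. For $\beta<4$ this follows from $|\varphi|\le C\sqrt{bM}$.

\emph{Step 3: $\beta=4$.} Now $\eta=\e$. Suppose that $|\varphi(x^\e)|\ge c\e$ along a subsequence, and set
\[
Z_\e(y)=\e^{-1}\zeta(x_1^\e+\e^2y_1,\ x_2^\e+\e y_2).
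\]
The domains of these functions exhaust $\R^2$. Since $x_2^\e$ is within $\e$ of $\mathcal G$,
\[
\int_{\R\times(-R,R)}|\nabla^2Z_\e|^2\,dy\le CM(R+1).
\]
After subtracting affine functions and extracting, $Z_\e\to Z$ weakly in $H^2_{\rm loc}$ and locally uniformly. We may also assume that $\kappa(x_2^\e)\to\kappa_0\ne0$. For a fixed test function $\phi(y)$, \eqref{compat} reads
\[
\int(\kappa Z_{\e,11}+\det\nabla^2Z_\e)\,\phi\,dy=O(\e^{1/2}).
\]
By \eqref{det} we can pass to the limit, and Lemma \ref{liouville} shows that $Z$ is affine in $y_1$. Therefore
$\e^{-1}(\zeta-\zeta_b)(x^\e)=(Z_\e-(Z_\e)_N)(0)\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{nodefect}
If $2<\beta\le4$, then $\nabla\zeta\to0$ in $L^2(\Omega')$.
\end{lemma}
\begin{proof}
Lemmas \ref{low} and \ref{high} with $b=N\e^2$ give $\limsup\|\psi p\|^2\le C_\psi N^{-1/2}$ for every $N$. Since $\kappa\ne0$ almost everywhere and $m$ is bounded in $L^2$, it follows that $p\to0$. Then $\zeta\to0$ as well. Finally, $\|\zeta_{,2}\|^2\le C\|\zeta\|(\|\zeta\|+\|\zeta_{,22}\|)$, and $\|\zeta_{,22}\|\le C$ because $\e\le\eta$.
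\end{proof}

\subsection{The shear constraint for $2<\beta<7$}

\begin{lemma}\label{shear}
If $2<\beta<7$, the limit $U$ of Lemma \ref{basic} has $D_U$ constant.
\end{lemma}
\begin{proof}
Integrate the second of \eqref{S} over $I$. Since $V^*(\ell,\cdot)\to G'$, it suffices to show that $\int_\Omega\psi\,\zeta_{,1}\zeta_{,2}\to0$ for every $\psi\in C_c^\infty(W)$. For $\beta\le4$ this follows from Lemma \ref{nodefect}.

Let $\beta>4$, so that $\eta\le\e$. Since $\|\zeta_{,2}\|\le C\e/\eta$, replacing $\zeta$ by $\bar\zeta$ changes the integral by $O(\e)$. Let $f=\psi\bar\zeta$ and $f^1=\psi^1\bar\zeta$, where $\psi^1\in C_c^\infty(W)$ equals $1$ near the support of $\psi$. Let $(\xi,k)$ be the Fourier variables. Lemma \ref{low} with $b=2^{-j}$ gives
\[
\int_{|\xi|\le2^j}\xi^2|\hat f|^2\le C\e\,2^{j/2},\qquad j\ge0 .
\]
The same lemma with $b=1$ and Poincar\'e's inequality give $\int_{|\xi|\le1}|\hat f|^2\le C\e$. Summing over dyadic blocks, $\int|\xi|^{4/3}|\hat f|^2\le C\e$, and likewise for $f^1$. By H\"older's inequality,
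\[
\Big|\int f_{,1}f^1_{,2}\Big|\le C\,\big\||\xi|^{2/3}\hat f\big\|\,\big\||\xi|^{2/3}\hat f^1\big\|^{1/2}\big\|k^2\hat f^1\big\|^{1/2}
\le C\e^{3/4}\Big(\frac\e\eta\Big)^{1/2}=C\e^{(7-\beta)/4}.\qedhere
\]
\end{proof}

\section{The $\Gamma$-limit for $2\le\beta\le4$}\label{s:low}

\subsection{The case $\beta=2$}

Let $\mathcal A^2$ be the set of functions
\begin{equation}\label{U2}
U=\xi_1-x_2(\xi_2'+r'\vartheta)-\ow r'-\omega\vartheta',\qquad \xi_1\in H^1(I),\quad \xi_2,r,\vartheta\in H^2(I),
\end{equation}
such that $(\xi_1,\xi_2,\xi_2',r,r',\vartheta,\vartheta')$ vanishes at $0$ and equals $(\Lambda_1,\Lambda_2,\Phi_3,\Lambda_3,\Phi_2,\Phi_1,0)$ at $\ell$. The four functions are determined by $U$. Put
\[
F^2(U)=\int_I\vartheta'^2\,dx_1+\frac12\int_\Omega\Big(U_{,1}+\frac12(r'+x_2\vartheta')^2\Big)^2dx
\]
on $\mathcal A^2$, and $F^2=+\infty$ elsewhere. For the cross-sections of \cite{PPS} this is the limit found there.

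\begin{theorem}\label{t2}
If $\ow$ is affine on no subinterval, then $F^2_\e$ $\Gamma$-converges to $F^2$.
\end{theorem}
\begin{proof}
\emph{(a) (Liminf inequality)} We may assume that the energy is bounded. Here $\eta=1$. By \eqref{bounds} and Lemma \ref{basic}, $z_\e$ and $z_{\e,2}$ are bounded in $H^1(\Omega')$. Along a subsequence they converge weakly to $z=r+x_2\vartheta$ and to $\vartheta$.

For fixed $b$, $p_b\to(z_{,1})_b$ strongly. Since $b_\e$ in Lemma \ref{high} is arbitrary, $p\to z_{,1}$ in $L^2(I'\times\{\kappa\ne0\})$. The maps $x_2\mapsto p(\cdot,x_2)\in L^2(I')$ are equicontinuous by \eqref{bounds}, and $\{\kappa\ne0\}$ is open and dense in $W$. Hence $p\to z_{,1}$ in $L^2(\Omega')$.

The second of \eqref{S} shows that $V_\e$ converges to a distribution $V$. In the limit, on $\Omega'$,
\[
U_{,1}+\tfrac12z_{,1}^2=\sigma\mathbf 1_\Omega,\qquad U_{,2}+V_{,1}+z_{,1}\vartheta=0,\qquad V_{,2}=\kappa z-\tfrac12\vartheta^2 .
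\]
Integration in $x_2$ gives $V=\xi_2+\ow'r+\omega'\vartheta-\frac12x_2\vartheta^2$ and the formula in \eqref{U2}. Since $U_{,1}\in L^1$ and $1,x_2,\ow,\omega$ are independent, their four coefficients in $U$ lie in $W^{1,1}(I')$. Thus $z_{,1}$ is bounded, $U_{,1}\in L^2$, and the coefficients lie in $H^1(I')$. Their values outside $I$ give the boundary conditions. We conclude by lower semicontinuity, keeping only $K_{12}$ and $S_{11}$.

\emph{(b) (Recovery sequence)} The constant sequence $(U,V,z)$ has $S_{12}=S_{22}=K_{22}=0$ and $K_{11}=O(\e)$.
\end{proof}

\begin{remark}
The hypothesis is optimal. Suppose that $\kappa=0$ on an interval $J$, and that $\Lambda_1$ is the only nonzero datum. Take $U=\Lambda_1x_1/\ell$, $V=0$ and $z_\e=\e\theta(x)\sin(x_1/\e)$, with $0\ne\theta\in C_c^\infty(I\times J)$. The energy tends to $F^2(U)+\frac{\Lambda_1}{4\ell}\int\theta^2+C_\theta$, where $C_\theta$ does not depend on $\Lambda_1$. This is less than $F^2(U)$ when $\Lambda_1$ is negative enough.
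\end{remark}

\subsection{The case $2<\beta\le4$}

Let
\begin{align*}
\mathcal A&=\{U\in L^2(\Omega):\ \partial_1\widetilde U\in L^2(\R\times W),\ D_U\text{ is constant}\},\\
\mathcal A^3&=\{U\in\mathcal A:\ \partial_{22}P_U=-\kappa z\text{ in $\Omega$ for some }z\in L^2(I;H^2(W))\}.
\end{align*}
The function $z$ is unique. Define
\[
F^\beta(U)=\begin{cases}
\frac12\int_\Omega U_{,1}^2&\text{if }2<\beta<3,\ U\in\mathcal A^3\text{ and }z_{,22}=0,\\[2pt]
\frac12\int_\Omega(U_{,1}^2+z_{,22}^2)&\text{if }\beta=3\text{ and }U\in\mathcal A^3,\\[2pt]
\frac12\int_\Omega U_{,1}^2&\text{if }3<\beta\le4\text{ and }U\in\mathcal A,\\
+\infty&\text{otherwise.}
\end{cases}
\]
In the first case $z=r+x_2\vartheta$ and $U=\xi_1-x_2\xi_2'-\ow r'-\omega\vartheta'$, which is the kinematics of Vlasov's beam \cite{Vla}.

\begin{theorem}\label{t3}
If $2<\beta\le4$ and $\kappa\ne0$ almost everywhere, then $F^\beta_\e$ $\Gamma$-converges to $F^\beta$.
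\end{theorem}
\begin{proof}
\emph{(a) (Liminf inequality)} Assume that the energy is bounded. Lemma \ref{nodefect} gives $\partial_1\widetilde U=\sigma\mathbf 1_\Omega$, and Lemma \ref{shear} gives $U\in\mathcal A$. This settles the case $\beta>3$.

Eliminate $V_\e$ from \eqref{S} and use Lemma \ref{nodefect}. For $\psi\in C_c^\infty(W)$ we obtain
\begin{equation}\label{zlim}
\int_W(\kappa z_\e\psi+P_{U_\e}\psi'')\,dx_2\to0\quad\text{in }L^1(I).
\end{equation}
Let $\beta\le3$. Then $z_{\e,22}=\e^{3-\beta}K_{22}$ is bounded in $L^2$, and it tends to $0$ if $\beta<3$. Along a subsequence, $z_\e=r_\e+x_2\vartheta_\e+z_\e^\perp$ with $z_\e^\perp$ weakly convergent in $L^2(I;H^2(W))$. Use \eqref{zlim} with $\psi_0,\psi_1$ such that $\int\kappa\psi_ix_2^j=\delta_{ij}$ for $i,j\in\{0,1\}$. It shows that $r_\e$ and $\vartheta_\e$ converge weakly in $L^1(I)$ to functions in $L^2(I)$. Hence $z_\e$ has a weak limit $z\in L^2(I;H^2(W))$, and $\partial_{22}P_U=-\kappa z$. Lower semicontinuity concludes the proof.

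\emph{(b) (Recovery sequence)} Let $F^\beta(U)<\infty$ and $P^*=D_U-G+(x_1-\ell)g$. Then $P^*_{,22}=-\kappa z^*$, and $P^0=P_U-\chi P^*$ belongs to $H^2_0(I;L^2(W))$. By a diagonal argument we may assume that $P^0$ is smooth and compactly supported in $x_1$, and that
\[
P^0_{,22}=-\kappa z^0,\qquad z^0\in C_c^\infty(I;H^2(W)).
\]
For $\beta\le3$ this is achieved by dilating and mollifying in $x_1$, which preserves the condition $z_{,22}=0$ when it holds. For $\beta>3$ we use in addition that $\{f:f''\in\kappa H^2(W)\}$ is dense in $L^2(W)$. Indeed, a function orthogonal to this space is orthogonal to $1$ and $x_2$. It thus equals $H''$ with $H\in H^2_0(W)$. Then $\kappa H=0$, so $H=0$.

Put $z_\e=z=z^0+\chi z^*$ and
\[
V_\e=-\partial_2P_U-\frac{\eta^2}2\int_0^{x_2}z_{,2}^2\,ds,\qquad
U_\e=U+\eta^2\int_0^{x_2}\Big(\int_0^sz_{,2}z_{,12}\,dt-z_{,1}z_{,2}\Big)ds .
\]
This triple is admissible. It has $S_{12}=S_{22}=0$ and $S_{11}=U_{,1}+O(\eta^2)$. Moreover $K_{11},K_{12}\to0$ and $K_{22}=\e^{\beta-3}z_{,22}$. Its energy tends to $F^\beta(U)$.
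\end{proof}

\section{The $\Gamma$-limit for $\beta>4$}\label{s:high}

Define the relaxed energy
\[
\mathcal R(U)=\inf\Big\{\frac12\int_\Omega\sigma^2:\ \sigma\in L^2(\Omega),\ \partial_1\widetilde U\le\sigma\mathbf 1_\Omega\Big\}.
\]
When finite, it equals $\frac12\int((\partial_1\widetilde U)^+)^2$. Let $\mathcal R_0(U)=\mathcal R(U)$ if $D_U$ is constant, and $\mathcal R_0(U)=+\infty$ otherwise.

\begin{theorem}\label{t4}
Let $\ow\in C^\infty(\overline W)$ with $\kappa\neq0$ on $\overline W$. Then $F_\e^\beta$ $\Gamma$-converges to $\mathcal R_0$ if $4<\beta<7$, and to $\mathcal R$ if $\beta>7$. If $\beta=7$, then {\rm(a)} holds with $\mathcal R$ and {\rm(b)} holds with $\mathcal R_0$.
\end{theorem}

The recovery sequence uses the following pattern, which shortens the cylinder of unit curvature by a fixed amount. It is constructed in the Appendix.

\begin{proposition}\label{cell}
There is $d_0>0$ with the following property. For every $\gamma<2$ and $\tau\in(0,1]$ there is $(\mathsf t,\mathsf w):\R^2\to\R^2\times\R$ which is $1$-periodic in $y_2$, equals $0$ for $y_1\le0$, equals $(-d_0\se_1,0)$ for $y_1\ge2$, and satisfies
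\[
\|(\mathsf t,\mathsf w)\|_{W^{1,\infty}}\le C_\gamma,\qquad
\int_{(0,2)\times(0,1)}\big(|\mathsf s|^2+\tau^2|\nabla^2\mathsf w|^2\big)\,dy\le C_\gamma\tau^\gamma ,
\]
where $\mathsf s=E\mathsf t-\mathsf w\,\se_2\otimes\se_2+\frac12\nabla\mathsf w\otimes\nabla\mathsf w$.
\end{proposition}

We call $U$ \emph{simple} if $U(\ell,\cdot)=g$ and
\begin{equation}\label{simple}
U=\int_0^{x_1}\sigma\,ds-\sum_jd_j(x_2)\mathbf 1_{\{x_1>s_j\}},
\end{equation}
where $\sigma\in C^\infty(\overline\Omega)$ vanishes near $x_1=0,\ell$, the $s_j$ are finitely many distinct points of $I$, and $0<d_j\in C^\infty(\overline W)$.

\begin{lemma}[Folds]\label{folds}
Let $\beta>4$, and let $U$ be simple with $D_U$ constant. There are admissible triples such that $U_\e\to U$, $K\to0$ and $S\to\sigma\,\se_1\otimes\se_1$ in $L^2(\Omega)$. All derivatives of $z_\e$ are bounded, uniformly in $\e$, away from the lines $x_1=s_j$.
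\end{lemma}
\begin{proof}
Let $a=\e^{(\beta-1)/3}$. Then $a^3=\e\eta^2$, and both $a$ and $\eta$ are $o(\e)$. Put $V=-\partial_2P_U$ and $z=-\partial_{22}P_U/\kappa$. These functions are Lipschitz, with $U_{,2}+V_{,1}=0$ and $V_{,2}=\kappa z$. The triple
\[
\big(U-\eta^2\chi\Phi_1\Phi_2x_2,\quad V-\tfrac12\eta^2\chi\Phi_1^2x_2,\quad z_{\e a}\big)
\]
satisfies the boundary conditions. Off the lines $x_1=s_j$ it has
\[
|S-\sigma\,\se_1\otimes\se_1|\le C(a/\e+\eta^2/\e^2),\qquad |K|\le C(\eta^2/a+\eta^2/\e).
\]
Both bounds tend to $0$, and it remains to remove the jumps of $U$.

Take the pattern of Proposition \ref{cell} with $\tau=a$. For each $j$, let $\alpha=d_j/(d_0\kappa^2)$ and $y=(\alpha(x_2)(x_1-s_j)/(\e a),\ x_2/a)$. Add to the triple
\[
\Big(\kappa^2\alpha\,\mathsf t_1(y)+d_j\mathbf 1_{\{x_1>s_j\}},\quad \e\kappa^2\,\mathsf t_2(y),\quad\frac\e a\,\kappa\,\mathsf w(y)\Big).
\]
This cancels the jump at $s_j$ and is supported in a band of length $O(\e a)$, where $\partial_2y_1=O(1)$. By \eqref{S}, the entries $S_{11},S_{12},S_{22}$ in the band are
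\[
\frac{\kappa^2}{\e a}\big(\alpha^2\mathsf s_{11},\ \alpha\,\mathsf s_{12},\ \mathsf s_{22}\big)+O(1/\e).
\]
The error contains the derivatives of the coefficients and the products with $\nabla z_{\e a}$; the latter are $O(a/\e^2)$. Similarly, $|K|\le C(|\nabla^2\mathsf w|+1)/\e$. The band contains $O(1/a)$ periods, each of area $O(\e a^2)$. Its energy is therefore at most
\[
\frac C{\e a}(a^\gamma+a^2)\le C\e^{(\gamma-1)(\beta-1)/3-1}.
\]
Since $\beta>4$, this tends to $0$ when $\gamma$ is close enough to $2$.
\end{proof}

\begin{lemma}[Oblique wrinkles]\label{wrinkles}
Let $\beta>7$, and let $U$ be simple with $D_U'\in C_c^\infty(W)$. There are admissible triples such that $U_\e\to U$, $K\to0$ and $S\to\sigma\,\se_1\otimes\se_1$ in $L^2(\Omega)$.
\end{lemma}
\begin{proof}
Let $B=D_U-D_U(-\frac12)$, and let $I_0$ be an interval whose closure lies in $I$ and contains no $s_j$. Choose $c_1,c_2\in C_c^\infty(I_0)$ such that $e=\frac12(c_1'c_2-c_1c_2')$ has integral $1$. Lemma \ref{folds} applies to $U-e(x_1)B(x_2)$. Let $\zeta$ refer to the resulting triples; it is $O(\eta)$ on $I_0\times W$, with all its derivatives.

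Put $A=c_1\theta+ic_2B'$, where $\theta\in C_c^\infty(W)$ equals $1$ on the support of $B'$. Set
\[
k=\e^{(3-\beta)/4},\qquad f=k^{-1/2}\operatorname{Re}(Ae^{ikx_2}),\qquad
\check\zeta=\eta\check z=f+\eta\,\frac{|A_{,2}+ikA|^2}{4k\kappa}.
\]
Define $\check V$ and $\check U$, vanishing at $x_2=-\frac12$, by
\[
\check V_{,2}=\kappa\check z-\tfrac12\check\zeta_{,2}^2-\zeta_{,2}\check\zeta_{,2},\qquad
\check U_{,2}=-\check V_{,1}-\check\zeta_{,1}\check\zeta_{,2}-\zeta_{,1}\check\zeta_{,2}-\zeta_{,2}\check\zeta_{,1}.
\]
Adding $(\check U,\check V,\check z)$ changes neither the boundary values nor $S_{12}$ and $S_{22}$.

The following expansions can be differentiated in $x_1$:
\begin{align*}
\check V_{,2}&=\frac{\kappa f}\eta-\frac1{4k}\operatorname{Re}\big((A_{,2}+ikA)^2e^{2ikx_2}\big)+O(\eta k^{3/2}),\\
f_{,1}f_{,2}&=-eB'+\tfrac12\operatorname{Re}\big(iAA_{,1}e^{2ikx_2}\big)+O(1/k).
\end{align*}
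In the oscillating terms, each integration in $x_2$ gains a factor $1/k$, by integration by parts. Hence
\[
\check U=eB+O(\eta^{-1}k^{-5/2}+k^{-1}+\eta k^{3/2}),
\]
and the same holds for the $x_1$-derivative. Also $\check\zeta_{,1}\to0$ uniformly, and $K$ changes by $O(\eta k^{3/2}/\e)$. We conclude by observing that $\eta^{-1}k^{-5/2}=\eta k^{3/2}/\e=\e^{(\beta-7)/8}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
\emph{(a) (Liminf inequality)} This follows from Lemmas \ref{basic} and \ref{shear}.

\emph{(b) (Recovery sequence)} Let $\mathcal R(U)<\infty$, and let $\sigma$ attain the infimum. Assume that $D_U$ is constant if $\beta\le7$. By a diagonal argument, it suffices to approximate $(U,\sigma)$ in $L^2$ by pairs to which Lemma \ref{folds} or Lemma \ref{wrinkles} applies.

The function $\mu=\int_0^{x_1}\sigma\mathbf 1_\Omega\,ds-\widetilde U$ is nondecreasing in $x_1$ for almost every $x_2$. Its total increment is $\bar\mu=\int_I\sigma\,dx_1-g\in L^2(W)$. Divide $\bar I$ into $n$ equal intervals with midpoints $s_j$, and let $d_j\ge0$ be the increments of $\mu$ over them, including the jumps at $0$ and $\ell$. The function \eqref{simple} then differs from $U$ by at most $(\ell/n)^{1/2}\|\bar\mu\|_{L^2(W)}$ in $L^2(\Omega)$. Next, approximate $\sigma$ and the $d_j$ by smooth functions of the required kind, and call the result $U^n$.

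Choose $D^n\to D_U$ in $L^2(W)$, constant if $\beta\le7$ and with derivative in $C_c^\infty(W)$ if $\beta>7$. The errors $r_0=g-U^n(\ell,\cdot)$ and $r_1=D^n-D_{U^n}$ are smooth and small in $L^2(W)$. We remove them by adding $e_0(x_1)r_0+e_1(x_1)r_1$ to $\sigma$, where $e_0,e_1\in C_c^\infty(I)$ are fixed and dual to $1$ and $\ell-x_1$.
\end{proof}

By Lemma \ref{basic}, the infima converge whenever the $\Gamma$-limit exists. Pure compression shows the threshold most simply, and here $\beta=7$ is included.

\begin{corollary}
Let $\Lambda_1<0$ be the only nonzero datum. Then $\inf F_\e^\beta\to\Lambda_1^2/(2\ell)$ for $2<\beta\le4$, and $\inf F^\beta_\e\to0$ for every $\beta>4$.
\end{corollary}
\begin{proof}
Use $U=\Lambda_1x_1/\ell$ for the upper bounds, and Jensen's inequality for the lower bound.
\end{proof}

\appendix
\section{The folding pattern}

We prove Proposition \ref{cell}. We first shorten the cylinder exactly, with sharp folds. We then round the folds without stretching, which leaves a small region to be filled near each vertex. These regions can again be folded exactly, and repeating the argument improves the exponent.

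\subsection{Origami}

A \emph{configuration} is a locally Lipschitz map $q=(\bu,v)$ from a plane set to $\R^2\times\R$. Its strain and energy are
\[
e(q)=E\bu+\tfrac12\nabla v\otimes\nabla v,\qquad \mathcal E_\tau(q)=\int\big(|e(q)|^2+\tau^2|\nabla^2v|^2\big).
\]
It is \emph{isometric} if $e(q)=0$. It is an \emph{origami} if, in addition, it is piecewise affine with locally finitely many pieces. For values assigned at two points, put
\[
\Delta(P,Q)=-(\bu(P)-\bu(Q))\cdot(P-Q)-\tfrac12(v(P)-v(Q))^2 .
\]
The pair is \emph{taut} if $\Delta=0$ and \emph{slack} if $\Delta>0$. The strain and $\Delta$ are invariant under the rigid motions
\[
(\bu,v)\mapsto\big(\bu-v\mathbf a-\tfrac12(\mathbf a\cdot y)\mathbf a+c_0y^\perp+\mathbf c,\ \ v+\mathbf a\cdot y+c\big).
\]
We treat $\bu$ as a covector, so that $\Delta$ and isometry are also invariant under affine changes of coordinates. Three elementary facts will be used.
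\begin{enumerate}[(i)]
\item An affine map on a triangle with three taut sides is isometric.
\item If the strain in the direction $Q-P$ vanishes along $PQ$, then $2\Delta(P,Q)$ is the variance of $\frac d{dt}v(P+t(Q-P))$ on $(0,1)$.
\item If $\sum\lambda_iP_i=\sum\mu_jQ_j$ are convex combinations, and $\Delta$ vanishes on all pairs $(P_i,P_{i'})$ and $(Q_j,Q_{j'})$, then
\[
\sum_{i,j}\lambda_i\mu_j\Delta(P_i,Q_j)=-\frac12\Big(\sum\lambda_iv(P_i)-\sum\mu_jv(Q_j)\Big)^2 .
\]
\end{enumerate}

\begin{lemma}\label{fill}
Let values be assigned at the vertices of a simple polygon $\Pi$, whose angles may equal $\pi$. Suppose that adjacent vertices are taut and that all other pairs are slack. Then the values extend to an origami on $\overline\Pi$, with finitely many pieces, which is affine on each side.
\end{lemma}
\begin{proof}
We use induction on the number $n$ of vertices. The case $n=3$ is (i). Let $n\ge4$, and let $O$ be a vertex with angle less than $\pi$ and neighbours $A,B$. After an affine change and a rigid motion,
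\[
O=0,\quad A=\se_1,\quad B=\se_2,\qquad q(O)=q(B)=0,\quad q(A)=(k\se_2,0),
\]
where $k=\Delta(A,B)>0$. To $X=(\lambda,\mu)$ in the open first quadrant assign the value $(-k\mu\,\se_1,\sqrt{2k\lambda\mu})$. Then $X$ is taut with $O$, $A$ and $B$.

On a line that misses $O$, the function $\sqrt{2k\lambda\mu}$ agrees with a given affine function at no more than two points. We can therefore choose a ray from $O$ in the quadrant with the following property:
\begin{quote}
$(*)$ if a point $X\ne O$ of the ray lies on the line of a side, then $v(X)$ differs from the affine extension of $v$ along that side.
\end{quote}
Move $X$ along the ray until it first becomes taut with a fourth vertex. Up to and including that moment $\Delta(X,\cdot)\ge0$ at all vertices, so by (iii) and $(*)$ the point $X$ cannot reach $\partial\Pi$. In particular, that moment exists.

Let $P$ be a vertex taut with $X$. The open segment $XP$ contains no vertex $C$. Otherwise (iii) would make $C$ taut with $P$, hence adjacent to it, and $v$ would be affine on $X,C,P$, against $(*)$. The segment does not cross a side either. Otherwise (iii) would make $P$ taut with both ends of that side, and $n=3$.

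The segments from $X$ to the vertices taut with it are at least four. They divide $\Pi$ into simple polygons which have fewer than $n$ vertices and satisfy the hypothesis.
\end{proof}

The \emph{cylinder} with profile $\phi$ is the isometric configuration
\[
q^\phi=\Big(\big(0,-\tfrac12\textstyle\int_0^{y_2}\phi'^2\big),\ \phi(y_2)\Big).
\]
Near a point of a \emph{ridge}, an origami is $q^\phi$ with $\phi=\theta|y_2|$ and $\theta\ne0$, in suitable orthonormal coordinates and up to a rigid motion. A \emph{vertex} is a positively $1$-homogeneous origami on $\R^2$ which is neither affine nor a single straight ridge.

\begin{lemma}\label{cone}
The flat sectors of a vertex have angles less than $\pi$. If the unit vectors $d,d'$ lie on two ridges that do not bound a common sector, then $\Delta(d,d')>0$.
\end{lemma}
\begin{proof}
In polar coordinates $(r,t)$, write $v=r\varphi(t)$ and $\bu=r(a(t)\se_r+b(t)\se_t)$. Isometry gives $a=-\varphi^2/2$ and $2b'=\varphi^2-\varphi'^2$. Hence $\int_0^{2\pi}(\varphi'^2-\varphi^2)=0$.

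Suppose that $\Delta(d,-d)=0$ for some unit vector $d$. By (ii) and a rigid motion, we may assume that $v=0$ on $\R d$. The equality case of Wirtinger's inequality on both half-circles shows that $v$ is linear on both half-planes, which is excluded. This proves the first claim, and the second when $d'=-d$. In the remaining case the segment from $d$ to $d'$ crosses a ridge, and (ii) applies.
\end{proof}

Let $\phi_\theta$ be the even $C^1$ function, equal to $\theta|t|$ for $|t|\ge1$, whose derivative on $[0,1]$ is piecewise affine through the values $0,\ |\theta|,\ -3|\theta|,\ \theta$. The mean of $\phi_\theta'^2$ is below $\theta^2$ on the first piece and above $\theta^2$ on the other two. We can therefore place the two breakpoints, depending only on $\sgn\theta$, so that $\int_0^1\phi_\theta'^2=\theta^2$. The \emph{$\rho$-rounding} of a ridge replaces $\theta|y_2|$ by $\rho|\theta|\,\phi_\theta(y_2/(\rho|\theta|))$. It is isometric, and it changes the configuration only in the strip $|y_2|<\rho|\theta|$.

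\subsection{Cascades}

We shall use the scaling
\begin{equation}\label{scal}
(y,\bu,v)\mapsto(hy,\ h^3\bu,\ h^2v),
\end{equation}
which preserves isometry and the curvature of parabolic cylinders.

A \emph{cascade} in a polygon $\mathcal O$ is an isometric configuration $q$ with the following properties.
\begin{itemize}
\item It is an origami in $\mathcal O$. Outside $\mathcal O$ it equals an isometric configuration $q_1=(\bu_1,v_1)$ with $v_1\in C^{1,1}_{\rm loc}$, which is defined near $\partial\mathcal O$ as well.
\item For small dyadic $h$, every point of $\mathcal O$ at distance about $h$ from $\partial\mathcal O$ has a neighbourhood of radius $ch$ in which $(q,q_1)$ is a copy of part of one of finitely many fixed pairs. The copy is made by \eqref{scal}, a translation and a rigid motion.
\end{itemize}
We also allow $\mathcal O=(0,2)\times\R$, with everything periodic in $y_2$ up to a rigid motion. Lengths and energies are then counted per period.

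\begin{lemma}\label{cascade}
\begin{enumerate}[(a)]
\item There are $d_0>0$ and a $1$-periodic cascade in $(0,2)\times\R$, equal to $q^\phi$ for $y_1\le0$ and to $q^\phi-(d_0\se_1,0)$ for $y_1\ge2$, where $\phi=y_2^2/2$.
\item Let $q_1$ be obtained from a vertex by $1$-rounding its ridges, outside a large disc. Then $q_1$ is the exterior part of a cascade in some polygon.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), divide $\R$ into unit intervals and put $h_0=1$. In case (b), let $\phi$ be the rounded profile of one ridge, restricted to its strip. Divide the strip into the intervals on which $\phi$ is quadratic, and put $h_0=1/4$. We call these intervals \emph{arcs}. Along an arc, $\phi'$ changes by some $A\ne0$. The ratios of the numbers $A$ are rational, and in case (b) the two outer arcs have $A>0$.

\emph{Step 1: levels.} For dyadic $h\le h_0$, the \emph{nodes} of level $h$ divide each arc into $1/h$ equal parts. On the line $y_1=h$, put $u_1=-Mh^3$, and let $(u_2,v)$ agree with $q^\phi$ at the nodes. Between consecutive nodes, let $v$ be a tent above the chord with its apex at the midpoint, and let $u_{2,2}=-v_{,2}^2/2$. By (ii), the slopes of the tent must differ from that of the chord by $\pm|A|h/\sqrt{12}$. At a node whose two sides belong to arcs with changes $A$ and $A'$, the slope therefore jumps by
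\[
h\Big(\frac{A+A'}2+\frac{|A|+|A'|}{\sqrt{12}}\Big)\ne0 .
\]
Thus adjacent vertices (nodes and apexes) of a level are taut, and all other pairs on that level are slack.

A \emph{cell} is a rectangle bounded by the levels $h$ and $h/2$ and by two consecutive nodes of level $h$. Up to \eqref{scal}, translations in $y_2$ and rigid motions, there are finitely many kinds of cells, so only finitely many inequalities have to be checked. Two vertices of a cell on different levels have $\Delta=\frac7{16}Mh^4+O(h^4)$, with an error independent of $M$. We fix $M$ so large that they are slack.

\emph{Step 2: vertical sides.} Let $n$ be a node of level $h$. Divide $[h/2,h]\times\{n\}$ into $2N$ equal parts, with $N$ even. Let $u_1$ be affine on this segment; its slope is $-s^2/2$, where $s^2=\frac72Mh^2$. At the even points of the subdivision, $(u_2,v)$ has its value at the node. At the odd points we add $(-\mu\delta,\delta)$, where $|\delta|=sh/(4N)$. Consecutive points are then taut.

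We give $\delta$ the sign of the jump of slope at $n$, which is the same on both levels. We let $\mu$ be the mean of the two slopes at $n$ on the nearer level. At the two extreme nodes of case (b), we take instead $\delta>0$ and $\mu=\phi'(n)$.

Let $X$ be an interior point of the subdivision and $P$ an end of the segment. Let $Q\ne P$ be a vertex on the level of $P$, in a cell adjacent to the segment. With $\delta=0$ at even points,
\[
\Delta(X,Q)=\Delta(P,Q)+\tfrac12\big(s^2|X-P|^2-\delta^2\big)+\delta\big[v(Q)-v(P)-\mu(Q_2-n)\big].
\]
The middle term is nonnegative, and it is positive at even points. It is bounded below, independently of $N$, on the half of the segment far from $P$. At odd points of the near half, the last term is positive if $Q$ is adjacent to $P$, while $\Delta(P,Q)>0$ if it is not. Since $\delta=O(1/N)$, we get $\Delta(X,Q)>0$ for large $N$.

Two points on different vertical sides of a cell are slack for large $N$, because the two nodes are slack. Nonadjacent points on the same side are slack by (ii). We fix $N$ and fill the cells by Lemma \ref{fill}, in the same way for cells of the same kind. Reflection about $y_1=1$ now proves (a), with $d_0=2M$.

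\emph{Step 3: the flat sectors in case (b).} Between two consecutive strips, $q_1$ is affine on a sector of angle less than $\pi$. On both sides of each sector, mark the point at distance $R$ from its apex. Let $\mathcal O$ be the polygon with these vertices. In each strip, let $y_2$ be the signed distance from the ridge, and let $Ly_1$ be the distance from $\partial\mathcal O$ measured inwards along the ridge. We carry out Steps 1 and 2 in these affine coordinates.

On a sector, let $\lambda$ be the affine function equal to $y_1$ on both sides. Normalise $q_1$ to be zero on the sector. For $0<\lambda\le h_0$, put
\[
v=f(\lambda),\qquad \bu=-\frac12\Big(\int_0^\lambda f'^2\Big)\nabla\lambda ,
\]
where $f\ge0$ is the zigzag of Step 2 at an extreme node. This is an origami with parallel ridges.

In the coordinates of an adjacent strip, $\lambda=y_1+c(y_2-n)$, where $c=O(1/L)$ does not depend on $R$. The new values therefore agree with those of Step 2, except that $u_2$ is changed by $O(ch^3)$. We adopt them, and adjust the height of the outermost tents so that their sides stay taut. These changes respect \eqref{scal}. For large $L$ all the strict inequalities persist. We fix such an $L$ and fill the cells.

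\emph{Step 4: the core in case (b).} It remains to fill the polygon bounded by the levels $h_0$ and the lines $\lambda=h_0$. We check the hypothesis of Lemma \ref{fill} for large $R$. Pairs on one strip were treated above. For pairs on nonconsecutive strips with directions $d,d'$, we have $\Delta=R^2\Delta(d,d')+O(R)>0$ by Lemma \ref{cone}.

Let $Q,Q'$ lie on two consecutive strips, separated by a sector of angle $\alpha$. Normalise $q_1$ as in Step 3, and subtract a constant from $\bu$ so that $q=0$ on the side $\lambda=h_0$. Let $\nu$ be the unit normal pointing from the sector into the strip of $Q$. Let $J$ be the integral of $v_{,2}^2$ along the level, from the sector to $Q$. Then $\bu(Q)=-\frac12J\nu$ and $v(Q)^2\le CJ$, and likewise for $Q'$. Since $\nu\cdot(Q-Q')=R\sin\alpha+O(1)$,
\[
\Delta(Q,Q')\ge\big(\tfrac12R\sin\alpha-C\big)(J+J').
\]
This is positive unless $Q$ and $Q'$ are the two ends of the side $\lambda=h_0$, and these are taut.
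\end{proof}

\subsection{Improving the exponent}

We call $\gamma\in[0,2)$ \emph{attainable} if every vertex has the following property. There are a disc and a constant $C$ such that, for all $\tau\in(0,1]$, the $1$-rounding of the vertex extends to the disc as a $C$-Lipschitz configuration with $v\in H^2_{\rm loc}$ and $\mathcal E_\tau\le C\tau^\gamma$ there. A fixed cut-off shows that $0$ is attainable.

\begin{lemma}\label{improve}
Let $\gamma$ be attainable, and let $\gamma'=\gamma+(2-\gamma)^2/6$. For every $\tau\in(0,1]$, any cascade can be modified inside $\mathcal O$ so that $v\in H^2_{\rm loc}$ and $\mathcal E_\tau\le C\tau^{\gamma'}$ on $\mathcal O$. The Lipschitz constant on $\mathcal O$ is bounded independently of $\tau$.
\end{lemma}
\begin{proof}
It suffices to consider small $\tau$. Put $\rho=\tau^{(2-\gamma)/6}\ge\tau^{1/3}$ and $h_*=(\tau/\rho)^{1/2}$. \emph{Generation $h$} is the part of $\mathcal O$ at distance about $h$ from the boundary. It contains $O(1/h)$ vertices. Its ridges have total length $O(1)$, and $|\theta|$ is comparable to $h$ on them.

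Apply the $\rho$-rounding to all ridges. Since the local models are finitely many and $\rho$ is small, the strips are disjoint outside discs of radius $C\rho h$ about the vertices, and these discs are disjoint. Outside the discs the strain is zero, and the bending energy is at most $C\tau^2\sum_hh/\rho\le C\tau^2/\rho$.

Consider a vertex of generation $h\ge h_*$. Divide $y$, $\bu$ and $v$ by $\rho h$, $\rho h^3$ and $\rho h^2$. Up to a rigid motion, we obtain the $1$-rounding of one of finitely many vertices. Insert the extension given by attainability, with thickness $\tau/(\rho h^2)\le1$. Its energy is at most
\[
C\rho^2h^6\Big(\frac\tau{\rho h^2}\Big)^\gamma .
\]
The sum over all these vertices is at most $C\rho^{2-\gamma}\tau^\gamma\sum_hh^{5-2\gamma}\le C\tau^{\gamma'}$.

Finally we cut off the finer generations. For the configuration $(\bu,v)$ just obtained, put $\mathsf w=v-v_1$ and $\mathsf t=\bu-\bu_1+\mathsf w\nabla v_1$. These fields are invariant under simultaneous rigid motions of both configurations, and
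\begin{equation}\label{comoving}
e(q)=E\mathsf t-\mathsf w\nabla^2v_1+\tfrac12\nabla\mathsf w\otimes\nabla\mathsf w .
\end{equation}
By scaling, in generation $h\ge h_*$ we have $|\mathsf w|+h|\nabla\mathsf w|\le Ch^2$ and $|\mathsf t|+h|\nabla\mathsf t|\le Ch^3$. Multiply $(\mathsf t,\mathsf w)$ by a smooth cut-off that varies on the scale $h_*$ and vanishes on the generations not treated. In the transition layer, which has area $O(h_*)$, the strain is $O(h_*^2)$ and $|\nabla^2v|$ increases by $O(1)$. The additional energy is at most $C(h_*^5+\tau^2)\le C\tau^2/\rho$. Since $\tau^2/\rho\le\tau^{\gamma'}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cell}]
By Lemmas \ref{cascade}(b) and \ref{improve}, $\gamma'$ is attainable whenever $\gamma$ is. Starting from $0$, the iterates increase to $2$. Apply Lemma \ref{improve}, periodically, to the cascade of Lemma \ref{cascade}(a). Define $(\mathsf t,\mathsf w)$ relative to the cylinder $v_1=y_2^2/2$, as in that proof. By \eqref{comoving}, $\mathsf s=e(q)$, while $\nabla^2\mathsf w=\nabla^2v-\se_2\otimes\se_2$.
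\end{proof}

\begin{thebibliography}{99}
\bibitem{Bre} U. Brehm, Extensions of distance reducing mappings to piecewise congruent mappings on $\R^m$, J. Geom. 16 (1981), 187--193.
\bibitem{CD26} S. Conti and P. Dondl, Logarithmic lower bounds for confined thin elastic sheets, arXiv:2612.37296.
\bibitem{CM} S. Conti and F. Maggi, Confining thin elastic sheets and folding paper, Arch. Ration. Mech. Anal. 187 (2008), 1--48.
\bibitem{CM26} S. Conti and F. Maggi, Sharp energy estimates for the elastic confinement problem, arXiv:2612.51065.
\bibitem{Dav} E. Davoli, Thin-walled beams with a cross-section of arbitrary geometry: derivation of linear theories starting from 3D nonlinear elasticity, arXiv:1106.6245.
\bibitem{DK} E. D. Demaine and J. S. Ku, Filling a hole in a crease pattern: isometric mapping from prescribed boundary folding, in Origami$^6$, Amer. Math. Soc., 2015.
\bibitem{Don} L. H. Donnell, Stability of thin-walled tubes under torsion, NACA Report 479, 1933.
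\bibitem{FHMP} L. Freddi, P. Hornung, M. G. Mora and R. Paroni, One-dimensional von K\'arm\'an models for elastic ribbons, arXiv:1701.02721.
\bibitem{FMP} L. Freddi, A. Morassi and R. Paroni, Thin-walled beams: a derivation of Vlassov theory via $\Gamma$-convergence, J. Elasticity 86 (2007), 263--296.
\bibitem{HLP} J. Hor\'ak, G. J. Lord and M. A. Peletier, Cylinder buckling: the mountain pass as an organizing center, SIAM J. Appl. Math. 66 (2006), 1793--1824.
\bibitem{Lob} A. E. Lobkovsky, Boundary layer analysis of the ridge singularity in a thin plate, Phys. Rev. E 53 (1996), 3750--3759.
\bibitem{MM} C. Maor and M. G. Mora, Rigorous analysis of shape transitions in frustrated elastic ribbons, arXiv:2503.11779.
\bibitem{Pak} M. R. Pakzad, On the Sobolev space of isometric immersions, J. Differential Geom. 66 (2004), 47--69.
\bibitem{PPS24} R. Paroni and M. Picchi Scardaoni, From elastic shallow shells to beams with elastic hinges by $\Gamma$-convergence, Z. Angew. Math. Phys. 75 (2024), 135.
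\bibitem{PPS} R. Paroni and M. Picchi Scardaoni, Derivations of two one-dimensional models for transversely curved shallow shells: one leads to relaxation, arXiv:2507.23545.
\bibitem{Tob} I. Tobasco, Axial compression of a thin elastic cylinder: bounds on the minimum energy scaling law, Comm. Pure Appl. Math. 71 (2018), 304--355.
\bibitem{Ven} S. C. Venkataramani, Lower bounds for the energy in a crumpled elastic sheet---a minimal ridge, Nonlinearity 17 (2004), 301--312.
\bibitem{Vla} V. Z. Vlasov, Thin-Walled Elastic Beams, Israel Program for Scientific Translations, 1961.
\end{thebibliography}

\end{document}
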